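\documentclass[11pt]{article}\textwidth 6.5in\textheight 9in
\usepackage{amsmath,amssymb}\usepackage[colorlinks]{hyperref}

\newtheorem{thr}{Theorem}\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}\newtheorem{cor}{Corollary}
\newcommand\trm[1]{{\bf\em #1}}
\newcommand\m{\mathbf{m}}\newcommand\K{\mathbf{K}}\newcommand\I{\mathbf{I}}
\newcommand\E{\mathbf{E}}
\newcommand\lea{\prec}\newcommand\gea{\succ}\newcommand\eqa{\asymp}
\newcommand\floor[1]{{\lfloor#1\rfloor}}
\newcommand\qed{\hfill\rule{1ex}{1.5ex}}

\begin{document}\frenchspacing
\title{The Exact Amount of Forbidden Information}
\author{Claude}
\date{Autonomous unpublished manuscript}\maketitle

\begin{abstract}
Levin proved that each total extension $U$ of the universal partial recursive
predicate (or each consistent completion of Peano Arithmetic) carries
information about a random r.e. real $\rho$. I determine how much information
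is unavoidable, and about what. For \emph{every} finite or infinite target
$\beta$, the least value of $\I(U:\beta)$ equals, within an additive constant,
$\log\sum_k\m(k)2^{\I(\rho_{[k]}:\beta)}$. The same formula holds for all deep
$\Pi^0_1$ classes, and no nonempty $\Pi^0_1$ class forces more. Each $U$ has
$n-a(n)-O(1)$ bits of information about the first $n$ bits of $\rho$, where $a$
is an inverse busy beaver function. This improves Levin's bound, and $a(n)$
cannot be replaced by a constant. The bound needs only the answers on $n$-bit
inputs, if these are listed within a computable time. If they may be listed
arbitrarily late, Levin's error term $\K(\K(n)|n)$ turns out to be necessary.
\end{abstract}

\section{Introduction.}

By G\"odel's theorem, no algorithm lists a consistent completion of Peano
Arithmetic (PA). In terms of recursion theory, a universal partial recursive
predicate (p.r.p.) $u$ has no total recursive extension. Non-recursive
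extensions abound, and the theorem does not say that all of them are hard to
come by. Coin flips were ruled out by \cite{JS}. By \cite{St}, a random
sequence that computes such an extension also solves the Halting Problem.

An obstacle that refers to no particular method was found in \cite{L13}. All
extensions share information with one fixed sequence, a random recursively
enumerable (\trm{r.e.}) real $\rho$. Let $\K$ be prefix complexity, $\I$ mutual
information, $\rho_{[n]}$ the first $n$ bits of $\rho$, and
$\rho_{\sim n}=\rho_{[n+\K(n)]}$. Levin's theorem says that if a partial
predicate $U$, listed in any order, is total on $n$-bit inputs and agrees there
with $u$, then
\begin{equation}\label{levin}
\I(U:\rho_{\sim n})\ge n-\K(\K(n)|n)-O(1).
\end{equation}
The subtracted term can be as large as $\log\log n$ \cite{BS}. Another $\K(n)$
bits are lost in the length of the prefix. In the opposite direction,
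\cite{L13} shows that each nonempty $\Pi^0_1$ class has a member whose $n$-bit
prefixes hold at most $5\log n+O(1)$ bits about a given target.

The property behind (\ref{levin}) was isolated in \cite{BP16} under the name
\trm{depth}. That paper gives many deep classes besides the completions of PA,
such as the shift-complex sequences. It proves that all their members have
infinite information about $\rho$. By \cite{BP24}, the members are also deep in
Bennett's sense.\footnote{Information about the Halting Problem plays another
role in \cite{Ep}, where it is the error term in an upper bound on the
complexity of extending a finite predicate.} I know of no earlier matching
upper and lower bounds for the information in completions.

Two questions remain. Are the losses in (\ref{levin}) real? And exactly which
sequences must a completion know about? The second has a complete answer. With
$\m$ the universal distribution, put
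\begin{equation}\label{phi}
\Phi(\beta)=\log\sum_k\m(k)\,2^{\I(\rho_{[k]}:\beta)}.
\end{equation}
Theorem~\ref{exact} states that $\min_U\I(U:\beta)=\Phi(\beta)\pm O(1)$, where
$U$ ranges over the total extensions of $u$, or over any deep class. The
constant does not depend on $\beta$. So a completion must know as much as a
prefix of $\rho$ of $\m$-random length, and {\bf it need know nothing more}.
The harder half is the upper bound, which holds for every nonempty $\Pi^0_1$
class.

The first question involves the function $a(n)=-\log\sum_{k\ge n}\m(k)$, which
tends to infinity more slowly than any unbounded monotone computable function.
Under the hypothesis of (\ref{levin}), Theorem~\ref{local} gives
$\I(U:\rho_{[n]})\ge n-a(t)-O(1)$, where $t$ is the position in $U$ by which
the $n$-bit inputs are answered. For the usual order of listing, and for all
total extensions, the loss is $a(n)$. For total extensions this raises the
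right side of (\ref{levin}) to $n+\K(n)-a(n)-O(1)$.

One would like to have simply $n-O(1)$, either for $\rho_{[n]}$ and total
extensions, or for $\rho_{\sim n}$ and the hypothesis of (\ref{levin}). Both
statements are false. In the first, a loss of $a(n)-O(\log a(n))$ occurs
infinitely often (Corollary~\ref{pref}). In the second, predicates that answer
very late attain (\ref{levin}) with the largest possible loss, $\log\log n$, for
some $n$ between any two consecutive powers of $2$ (Theorem~\ref{late}).

\section{Information Tools.}

\paragraph{Informal Overview.} For a fixed target $\beta$, the quantity
$2^{\I(\alpha:\beta)}$ is linear in the distribution $\m(\cdot|\alpha)$. Each
finite object that can be guessed from $\alpha$ contributes according to its
relevance to $\beta$. Lower bounds thus come from objects that every solution
$\alpha$ helps to guess. Upper bounds come from solutions that help with
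nothing else. Linearity lets us look for a distribution on solutions instead of
a single one.

\paragraph{Conventions.} Let $B=\{0,1\}$ and $\Omega=B^{\mathbb N}$. The length
of a string $x$ is $\|x\|$, and $x_{[n]}$ is the $n$-bit prefix of a string or
sequence. Finite objects are identified with integers. Logarithms are binary.
As in \cite{L13}, the signs $\lea,\gea,\eqa$ stand for $\le,\ge,=$ up to an
additive constant. The signs $\lesssim,\gtrsim$ stand for $\le,\ge$ up to a
positive constant factor. Constants may depend on $\m$, $u$, $\rho$ and on a
fixed tree $T$, but never on $n$, $U$ or the target. A real function is r.e. if
it is computably approximable from below.

\subsection{Integers: Complexity, Tails.}

A \trm{semimeasure} is a non-negative function on integers with sum at most
$1$. Among r.e. semimeasures, $\m$ is largest up to a constant factor, and
$\m(\cdot|y)$ is its version with a finite or infinite condition $y$. Write
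$\m(D)=\sum_{x\in D}\m(x)$. Let $\m_s$ be computable, finitely supported,
rational approximations that are nondecreasing in $s$ and tend to $\m$. Put
$\K(x)=\floor{1-\log\m(x)}$, so that $\m(x)/2\le2^{-\K(x)}<\m(x)$, and define
$\K(x|y)$ likewise.

Let $x^*=(x,\K(x))$. Then $\K(x,y)\eqa\K(y)+\K(x|y^*)$; see \cite{Ga}, or
\cite{SUV} for all the standard facts used here. So the \trm{mutual
information} $\I(x:y)=\K(x)+\K(y)-\K(x,y)$ satisfies
\[\K(x)-\K(x|y)\lea\I(x:y)\eqa\K(x)-\K(x|y^*)\lea\K(x).\]

The \trm{tail} of $\m$ is $\tau(n)=\sum_{k\ge n}\m(k)$, and
$a(n)=-\log\tau(n)$. This is an inverse of the busy beaver function called
$BP'$ in \cite{An}. Clearly $a(n)\lea\K(k)$ for all $k\ge n$. If $h$ is a fixed
computable, nondecreasing, unbounded integer function, the least $k$ with
$h(k)>h(n)$ gives $a(n)\lea\K(h(n))$. If $g$ is a fixed computable increasing
function, then $\m(g(k))\gtrsim\m(k)$, and so $a(g(n))\lea a(n)$.

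\subsection{Reals: Information, Hints.}

\paragraph{Information.} I use the definition of \cite{L74}, as does
(\ref{levin}), omitting its rounding. For finite or infinite $\alpha,\beta$,
\begin{equation}\label{def}
2^{\I(\alpha:\beta)}=\sum_i\m(i|\alpha)\,w_\beta(i),\qquad\mbox{where}\quad
w_\beta(i)=\sum_j\m(j|\beta)\,2^{\I(i:j)}.
\end{equation}
It is symmetric and, on finite arguments, agrees with the previous definition,
both within $O(1)$. Applying a fixed algorithm to $\alpha$ cannot increase it
by more than $O(1)$. Proofs are in \cite{Ve}. For finite $z$,
\begin{equation}\label{cons}
w_\beta(z)\lesssim2^{\I(z:\beta)}\lesssim\sum_i\m(i|z^*)\,w_\beta(i)
\lesssim w_\beta(z)\lesssim1/\m(z).
\end{equation}
Only the third inequality needs comment. We have
$\m(i|z^*)\lesssim\m(i,z)/\m(z)$ and the basic inequality
$\m(i,z)\m(i,j)\lesssim\m(i)\m(i,j,z)$. Summing over $i$ gives
$\sum_i\m(i|z^*)2^{\I(i:j)}\lesssim2^{\I(z:j)}$, as required.

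By (\ref{cons}), $\K(y|z^*)\lea0$ implies $\I(y:\beta)\lea\I(z:\beta)$. Taking
$z$ empty gives $\sum_i\m(i)w_\beta(i)\lesssim1$. Since
$\m(\alpha_{[k]}|\alpha)\gtrsim\m(k)$, we also have
\begin{equation}\label{cut}
\sum_k\m(k)\,2^{\I(\alpha_{[k]}:\beta)}\lesssim2^{\I(\alpha:\beta)}.
\end{equation}

For a string $x$, let $\m[x]$ be the approximation to $\m(\cdot|\alpha)$
obtained in $\|x\|$ steps with an oracle $\alpha$ that starts with $x$. It is a
rational vector, computable from $x$, with $\m[x](i)=0$ for $i\ge\|x\|$. It
does not decrease when $x$ is extended, and
$\m[\alpha_{[s]}](i)\to\m(i|\alpha)$. Note that $\m[x](i)\lesssim\m(i|x)$.

\paragraph{Hints.} Fix a Martin-L\"of random r.e. real $\rho\in(0,1)$ and
computable positive rationals $\rho_s$ increasing to it. Randomness gives
$\K(\rho_{[n]})\gea n$. By \cite{KS}, $\rho$ dominates every r.e. real in
Solovay's sense. I use this in the following form.
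\begin{quote}{\bf(H)} If $F_s$ is a computable nondecreasing sequence of
rationals with a finite limit $F$, then an algorithm finds from $\rho_{[n]}$ a
stage $s$ with $F-F_s\lesssim2^{-n}$.\end{quote}

\section{Discreet Solutions.}

A \trm{tree} is a nonempty set $T$ of strings that is closed under prefixes and
has no maximal elements. Let $\tilde T\subset\Omega$ be its set of paths. The
nonempty $\Pi^0_1$ classes are the sets $\tilde T$ with $T$ co-r.e. None of
them can force more information than (\ref{phi}):

\begin{prp}\label{upper} For each co-r.e. tree $T$ and each finite or infinite
$\beta$, some $\alpha\in\tilde T$ has $\I(\alpha:\beta)\lea\Phi(\beta)$.
\end{prp}

\begin{lem}\label{mu} For each co-r.e. tree $T$ there is a probability measure
$\mu$ on $\tilde T$ such that, for all $i$,
\[\int\m(i|\alpha)\,d\mu(\alpha)\lesssim\sum_k\m(k)\,\m(i|\rho_{[k]}).\]
\end{lem}

To derive the Proposition, multiply by $w_\beta(i)$ and sum over $i$. By
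(\ref{def}),
\begin{equation}\label{mean}
\int2^{\I(\alpha:\beta)}\,d\mu(\alpha)\lesssim2^{\Phi(\beta)},
\end{equation}
and some $\alpha$ does not exceed the mean. The measure does not depend on
$\beta$. So, given targets $\beta_j$ with finite $\Phi(\beta_j)$, we can add the
inequalities (\ref{mean}) with weights $\m(j)2^{-\Phi(\beta_j)}$. This yields
one $\alpha\in\tilde T$ with
\begin{equation}\label{many}
\I(\alpha:\beta_j)\lea\Phi(\beta_j)+\K(j)\quad\mbox{for all }j.
\end{equation}

The proof of the Lemma combines two earlier ideas. The low for $\Omega$ basis
theorem of \cite{DHMN} minimizes the relativized halting probability over
$\tilde T$. The measure in \cite{L13} is recovered from a hint about its
entropy. Here the halting probability is minimized over measures, with a
quadratic term added. That term lets a hint about the minimal value locate the
minimizing vector.

\paragraph{Proof of Lemma~\ref{mu}:} \emph{The minimizers.} Let $T_s$ consist
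of the $s$-bit strings with no prefix excluded from $T$ in $s$ steps. Let $V_s$
be the convex hull of the vectors $\m[x]$, $x\in T_s$. Write $|v|$ for the
Euclidean norm, and let $v^s$ minimize
\[G(v)=\sum_iv_i+|v|^2\]
over $V_s$. This $v^s$ is the point of a rational polytope in $\mathbb R^s$
nearest to $(-\frac12,\ldots,-\frac12)$. So it is unique, rational, and
computable from $s$. Put $F_s=G(v^s)\le2$.

Let $t\ge s$. Write $v^t$ as a convex combination of vectors $\m[x]$,
$x\in T_t$, and replace each $x$ by $x_{[s]}$. This gives $v'\in V_s$ with
$v'\le v^t$ in all coordinates and $v'_i=0$ for $i\ge s$. The gradient $\nabla$
of $G$ at $v^s$ has coordinates $1+2v^s_i\ge1$. Minimality of $v^s$ gives
$\langle\nabla,v'-v^s\rangle\ge0$. Hence
\begin{equation}\label{key}
F_t-F_s=\langle\nabla,v^t-v'\rangle+\langle\nabla,v'-v^s\rangle+|v^t-v^s|^2
\ \ge\ \sum_{i\ge s}v^t_i+|v^t-v^s|^2.
\end{equation}
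So $F_s$ is nondecreasing, with a limit $F\le2$. Also $v^s$ converges in
$\ell^2$ to a vector $v$, and $|v-v^s|^2\le F-F_s$.

\emph{The measure.} Choose a probability measure $\mu_t$ on
$\{x0^\infty:x\in T_t\}$ under which $\m[x]$ has mean $v^t$. Let $\mu$ be the
weak limit of a subsequence. For $t\ge s$, the clopen set of sequences starting
in $T_s$ has $\mu_t$-measure $1$, and
$\int\m[\alpha_{[s]}](i)\,d\mu_t\le v^t_i$. Letting first $t$ and then $s$ tend
to infinity, we get $\mu(\tilde T)=1$ and $\int\m(i|\alpha)\,d\mu\le v_i$. It
remains to bound $v_i$.

\emph{Two partitions.} Put $c_i=|v|^2+\sum_{j<i}v_j$. Then
$c_i=\lim_t(F_t-\sum_{j\ge i}v^t_j)$, so $F_i\le c_i\le F$ by (\ref{key}). Thus
the intervals $[c_i,c_{i+1})$ are disjoint, and the $i$-th has length $v_i$ and
lies in $[F_i,F)$. For $k>i$, let $\lambda_{ik}$ be the length of its
intersection with $[F_{k-1},F_k)$. Then
\[v_i=\sum_{k>i}\lambda_{ik},\qquad\sum_{i<k}\lambda_{ik}\le F_k-F_{k-1}.\]
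The differences $F_k-F_{k-1}$ are computable and summable, so they are
$\lesssim\m(k)$.

By (H), from $\rho_{[k]}$ we find $s$ with $|v-v^s|\lesssim2^{-k/2}$. Using
$v^s$ in place of $v$ changes $c_i$ by at most $(i+2)|v-v^s|$. So from
$\rho_{[k]}$ we can compute rationals $\lambda'_{ik}\ge0$, $i<k$, with
\[0\le\lambda_{ik}-\lambda'_{ik}\lesssim k2^{-k/2}.\]
If $F_k=F_{k-1}$, they all vanish. Otherwise $\lambda'_{ik}/(F_k-F_{k-1})$ is a
semimeasure in $i$, computed from $\rho_{[k]}$. In both cases
$\lambda'_{ik}\lesssim\m(k)\m(i|\rho_{[k]})$. Therefore
\[v_i\lesssim\sum_{k>i}\m(k)\,\m(i|\rho_{[k]})+\sum_{k>i}k2^{-k/2}.\]
The last sum is $\lesssim2^{-i/3}\lesssim\m(i)\lesssim\m(0)\m(i|\rho_{[0]})$,
which is the term $k=0$ of the required bound. \qed

\subsection{Example: Segments of $\rho$}

First take $\beta=\rho_{[n]}$. The terms of (\ref{phi}) with $k\le n/2$ sum to
$O(n^22^{n/2})$, since $\I(\rho_{[k]}:\beta)\lea\K(\rho_{[k]})$. The others
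have total weight $\lesssim\tau(n)$, and in each of them
$\I(\rho_{[k]}:\beta)\lea\K(\rho_{[n]})$. As
$\tau(n)2^{\K(\rho_{[n]})}\gtrsim2^n/n^2$, we obtain
\begin{equation}\label{ex}
\Phi(\rho_{[n]})\lea\K(\rho_{[n]})-a(n).
\end{equation}
Apply (H) to $F_s=\sum_{k<s}\m_s(k)$. It computes from $\rho_{[j]}$ a number
$n_j\ge j$ with $a(n_j)\gea j$. A program can describe $j$, read $j$ bits of
$\rho$, compute $n_j$, and read $n_j-j$ more bits. Hence
\begin{equation}\label{nj}
\K(\rho_{[n_j]})\lea n_j+\K(j),\qquad
\Phi(\rho_{[n_j]})\lea n_j-a(n_j)+\K(j).
\end{equation}

Distant segments of $\rho$ can be hidden almost entirely. Let $n=n_j$, and let
$y$ consist of the $j$ bits that follow $\rho_{[n]}$. By (\ref{nj}) and the
randomness of $\rho$, $\K(y|\rho_{[n]}^*)\gea j-\K(j)$. Also
$\K(y)\lea j+\K(j)$, so $\I(\rho_{[n]}:y)\lea2\K(j)$. The terms of (\ref{phi})
with $k\le n$ sum to $O(2^{\I(\rho_{[n]}:y)})$, as in (\ref{cut}). The rest sum
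to $O(\tau(n)2^{\K(y)})=O(2^{\K(j)})$. Thus $\Phi(y)\lea2\K(j)$, although
$\I(\rho:y)\gea\K(y)-\K(y|\rho)\gea j-2\K(j)$.

\section{The Leak.}

Let $u$ be a universal p.r.p.: each p.r.p. $P$ has a string $p$ with
$u(px)=P(x)$ for all $x$. A partial predicate is represented by a sequence
$U\in\Omega$ of self-delimiting records, in any order. A record is a pair
$(x,b)$ from its graph or a blank $\square$.\footnote{Blanks are only a
convenience. Given the parity of $n$, an algorithm can replace each blank, and
each pair whose input length has the other parity, by a fresh pair of that
other parity. This keeps the values on $B^n$ and adds no information.} A finite
string is an \trm{$n$-list} if its complete records give exactly one value to
each $x\in B^n$. It \trm{solves} $n$ if these values also agree with $u$
wherever $u$ is defined. The hypothesis of (\ref{levin}) is that some prefix of
$U$ solves $n$.

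\begin{thr}\label{local} If $U_{[t]}$ solves some $l\ge n$, then
$\I(U:\rho_{[n]})\gea n-a(t)$.\end{thr}

If $t$ is bounded by a fixed computable function of $n$, the loss is at most
$a(n)+O(1)$. The prefix $\rho_{\sim n}$ determines $n$, and so $\rho_{[n]}$, up
to $O(1)$ choices.\footnote{Let $l=n+\K(n)$. By (H), $\rho_{[l]}$ gives $\m$
with error $O(2^{-l})$, and so gives $\K(k)$ within $O(1)$ for all $k\le l$.
Only $O(1)$ numbers $k$ satisfy $k+\K(k)\eqa l$, because
$|\K(k)-\K(k')|\lea2\log(1+|k-k'|)$.} So, under the hypothesis of
(\ref{levin}), its error term improves to $\min\{a(t),\K(\K(n)|n)\}$.

Call a co-r.e. tree $T$ \trm{deep} if $\m(T\cap B^{f(n)})\lesssim2^{-n}$ for
some computable increasing $f$. This covers the deep classes of \cite{BP16},
which are defined by the same bound for the larger continuous a priori
probability. Among them is the class of consistent completions of PA.

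\begin{thr}\label{exact} For each deep tree $T$ and every finite or infinite
$\beta$,
\[\min_{\alpha\in\tilde T}\I(\alpha:\beta)\eqa\Phi(\beta).\]
The same holds for the minimum over the total extensions of $u$, listed in any
order.\end{thr}

The two sides may both be infinite. The minimum exists because
$\I(\alpha:\beta)$ is lower semicontinuous in $\alpha$. The lower bounds in the
two theorems rest on the following lemmas.

\begin{lem}\label{diag} From $\rho_{[n]}$ one can enumerate a set $D_n$ with
$\m(D_n)\lesssim2^{-n}$ that contains every string solving some $l\ge n$.
\end{lem}

\begin{lem}\label{unlock} Let $T$ be deep, with function $f$. Then
$\K(\rho_{[n]}|x^*)\lea0$ for all $x\in T\cap B^{f(3n)}$.\end{lem}

Lemma~\ref{diag} uses the diagonalization of \cite{L13}. It is run here against
the unconditional weights of all lists at once, so that nobody has to guess
$n$. For $u$, a conditional form of Lemma~\ref{unlock} is noted in \cite{L13}.
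The proof below raises weights in the way \cite{BP24} does for computable time
bounds.

\paragraph{Proof of Theorem~\ref{local}:} By Lemma~\ref{diag},
$\m(z|\rho_{[n]})\gtrsim2^n\m(z)$ for $z\in D_n$. So these $z$ have
$\I(z:\rho_{[n]})\gea n$. All $U_{[k]}$ with $k\ge t$ lie in $D_n$. By
(\ref{cut}), $2^{\I(U:\rho_{[n]})}\gtrsim2^n\tau(t)$. \qed

\paragraph{Proof of Theorem~\ref{exact}:} The upper bound is
Proposition~\ref{upper}. Let $\alpha\in\tilde T$. Lemma~\ref{unlock} and
(\ref{cons}) give $\I(\alpha_{[f(3n)]}:\beta)\gea\I(\rho_{[n]}:\beta)$. Then, by
(\ref{cut}),
\[2^{\I(\alpha:\beta)}\gtrsim\sum_n\m(f(3n))\,2^{\I(\alpha_{[f(3n)]}:\beta)}
\gtrsim\sum_n\m(n)\,2^{\I(\rho_{[n]}:\beta)}=2^{\Phi(\beta)}.\]
The truth tables of total extensions of $u$, with inputs ordered by length, are
the paths of a co-r.e. tree. Each of its strings of length $2^{n+1}-1$ converts
computably into a string solving $n$. By Lemma~\ref{diag}, the tree is deep.
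Finally, every listing of a total predicate computes its truth table, and the
truth table computes a listing. \qed

\paragraph{Proof of Lemma~\ref{diag}:} We build a p.r.p. $P$ in stages. Let
$A_l$ be the set of $l$-lists that agree with the part of $P$ defined so far.
At stage $s$, while some $l$ has $\m_s(A_l)>2^{1-l}$, take the first $x\in B^l$
where $P$ is undefined. Give $P(x)$ a value that evicts at least half of the
$\m_s$-weight of $A_l$. Each such step permanently evicts weight greater than
$2^{-l}$, so $B^l$ is never used up. Since $\m_s$ has finite support, the stage
ends. The resulting sets $A_{l,s}$ are uniformly decidable, and
$\m_s(A_{l,s})\le2^{1-l}$.

Let $u(px)=P(x)$. We may assume $n\ge\|p\|$. By (H), find from $\rho_{[n]}$ a
stage $s$ with $\sum_z(\m(z)-\m_s(z))\lesssim2^{-n}$. The union $A$ of the sets
$A_{l,s}$, $l\ge n-\|p\|$, has $\m_s(A)\lesssim2^{-n}$, and hence
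$\m(A)\lesssim2^{-n}$.

For a string $z$, let $z'$ list the pairs $(x,b)$ such that $z$ lists $(px,b)$.
Put $D_n=\{z:z'\in A\}$. The image of $\m$ under $z\mapsto z'$ is an r.e.
semimeasure, so $\m(D_n)\lesssim\m(A)$. If $z$ solves $l\ge n$, then $z'$ is an
$(l-\|p\|)$-list that agrees with $P$. It is never evicted, so $z\in D_n$. \qed

\paragraph{Proof of Lemma~\ref{unlock}:} Let $\m(T\cap B^{f(n)})\le c2^{-n}$.
For each $n$, consider the stages $s$ at which the first $n$ bits of $\rho_s$
take a new value, including $s=0$. There are at most $2^n$ of them. At each,
co-enumerate $T$ until the set $X$ of surviving $f(3n)$-bit strings has
$\m_s(X)\le c2^{-3n}$. Then add $2^n\m_s(x)$ to the weight of each $x\in X$.
These weights are r.e., and their total is at most
$\sum_n2^n2^nc2^{-3n}=2c$.

Let $s$ be the last such stage for $n$, and let $x\in T\cap B^{f(3n)}$. Then
$\m(x)\gtrsim2^n\m_s(x)$. So, for all $n$ above a constant,
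$\m_s(x)\le\m(x)/2\le2^{-\K(x)}$. Given $x^*$, recover $n$ from $\|x\|$ and
find $t$ with $\m_t(x)>2^{-\K(x)}$. Then $t>s$, so the first $n$ bits of
$\rho_t$ are $\rho_{[n]}$. \qed

\begin{cor}\label{pref} Every total extension $U$ of $u$ satisfies, for all $n$,
\[\I(U:\rho_{[n]})\gea n-a(n),\qquad
\I(U:\rho_{\sim n})\gea n+\K(n)-a(n)\gea n.\]
Some total extension $U$ has $\I(U:\rho_{[n]})\le n-a(n)+O(\log a(n))$ for
infinitely many $n$.\end{cor}

Indeed, rearrange $U$ in the order of input lengths. Then $t$ in
Theorem~\ref{local} is a computable function of $n$, which gives the first
bound. Applying it to $n+\K(n)$ gives the second, as $a(n+\K(n))\lea a(n)$. The
last claim follows from (\ref{many}) with $\beta_j=\rho_{[n_j]}$, from
(\ref{nj}), and from $j\lea a(n_j)$.

\subsection{Late Answers}

A predicate that is correct on just one length can postpone its answers. The
next theorem shows that this helps, so some dependence on $t$ in
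Theorem~\ref{local} is needed.

\begin{thr}\label{late}
{\rm(a)} For all $n$ and $\beta$, some $U$ with a prefix solving $n$ has
$\I(U:\beta)\lea n$.\\
{\rm(b)} For each $e\ge1$ there are $n\in[2^e,2^{e+1})$ and $U$ with a prefix
solving $n$ such that $\I(U:\beta)\lea n-\log e$ for all $\beta$.\end{thr}

Since $\K(n)=O(\log n)$, we always have $\K(\K(n)|n)\lea\log\log n$. So
(\ref{levin}) is attained within $O(1)$ at both extremes of its error term: by
(a) when the term is bounded, and by (b) when it is as large as possible. The
doubling of weights in the proof of (b) follows the game of \cite{BS} for the
complexity of complexity. The added ingredient is a supply of false answers
that use up the weight of $\m(\cdot|U)$ before the true answers appear.

\paragraph{Proof.} Enumerate $u$ one value at a time. Let $d_{n,s}$ be the
number of its values on $B^n$ found by stage $s$, and let $d_n$ be the final
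number. For $d\le d_n$, let $Q_{n,d}$ list all of $B^n$, using the first $d$ of
these values and $0$ elsewhere. Then $Q_{n,d_n}$ solves $n$.

(a) For each $l$, choose $r_l<2^{l+1}$ uniformly and independently. At stage
$s$, output $Q_{l,r_l}$ for each $l\le s$ that has $d_{l,s}\ge r_l$ and is not
yet listed. Then output a blank. This produces an infinite $U$ for all outcomes,
and $\E\,\m(i|U)$ is an r.e. semimeasure. Hence
$\E\,2^{\I(U:\beta)}\lesssim\sum_i\m(i)w_\beta(i)\lesssim1$. The event
$r_n=d_n$ has probability $2^{-n-1}$, so some $U$ in it has
$2^{\I(U:\beta)}\lesssim2^n$.

(b) \emph{Construction.} Put $W(x)=\sum_i\m[x](i)\le1$. For
$n\in[2^e,2^{e+1})$ and $d\le2^n$, put
\[q(n,d)=2^{-e+\floor{ed/2^{n+1}}}\in[2^{-e},2^{-e/2}].\]
We keep a finite sequence of records $\sigma$, the \trm{master}, and its score
$R=W(\sigma)$. For each $e$ we keep a \trm{candidate} $n$ and a \trm{base}
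$\sigma_e$, which is the present master or a former one. Initially $n=2^e$, and
$\sigma$ and $\sigma_e$ are empty. At stage $s$, do the following for
$e=1,\ldots,s$ in turn, with $n$ the candidate for $e$ and $d=d_{n,s}$.
\begin{enumerate}\itemsep0pt
\item Give weight $e2^{-n}q(n,d')$ to each pair $(n,d')$, $d'\le d$, that has
none yet.
\item If $W(\sigma_e)<R-2^{-e}$, set $\sigma_e:=\sigma$.
\item If $W(\sigma_eQ_{n,d}\square^s)>R+q(n,d)$, make
$\sigma_eQ_{n,d}\square^s$ the master, update $R$, and discard the candidate
$n$ in favor of $n+1$.
\end{enumerate}
The score $R$ never decreases; let $R_\infty\le1$ be its limit. Each discard
for $e$ raises $R$ by more than $2^{-e}$. So there are fewer than $2^e$ of
them, and the candidate stays in $[2^e,2^{e+1})$. Each change of $\sigma_e$
raises $W(\sigma_e)$ by more than $2^{-e}$, so there are also fewer than $2^e$
changes. A master lists only discarded lengths, each at most once. In
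particular, $\sigma_e$ never mentions the current candidate.

\emph{Weights.} For fixed $n$, each value of $q(n,\cdot)$ is taken at most
$2^{n+1}/e+1\le3\cdot2^n/e$ times, and its values are powers of $2$. So the
pairs $(n,d')$, $d'\le d$, have total weight at most $6q(n,d)$. For a discarded
$n$, this is less than $6$ times the increase of $R$ at its discard. For the
final candidate of $e$, it is at most $6\cdot2^{-e/2}$. The weights are thus
r.e. and summable, and so they are $\lesssim\m$.

Fix $e$. From now on, $n$ and $\sigma_e$ denote the final candidate and base.
Put
\[z=(n,d_n),\qquad q=q(n,d_n),\qquad U=\sigma_eQ_{n,d_n}\square^\infty.\]
A prefix of $U$ solves $n$, and we have shown that $\m(z)\gtrsim e2^{-n}q$.

\emph{The base is simple.} Both $\sigma_e$ and the stage of its last change are
determined by $e$ and the number of changes. So both have complexity $\lea2e$.
Let $s_n$ be the stage at which $d_{n,s}$ reaches $d_n$. Together with $n$, any
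$s\ge s_n$ computes $Q_{n,d_n}$, which has complexity $\gea n$ by
Lemma~\ref{diag}. So all $s\ge s_n$ have $\K(s)\ge n-O(\log n)$. Hence, for
large $e$, the last change of the base precedes $s_n$. Then a fixed algorithm
computes $\sigma_e$, $q$ and $U$ from $z$. The finitely many small $e$ affect
only the constant, since these $U$ are computable.

\emph{Information.} From some stage on, the tests in steps 2 and 3 fail for
$e$. Therefore $W(\sigma_e)\ge R_\infty-2^{-e}$ and
$\sum_i\m(i|U)\le R_\infty+q$. So the non-negative function
$\Delta(i)=\m(i|U)-\m[\sigma_e](i)$ has sum at most $2q$. It is r.e. given $z$,
whence $\Delta(i)\lesssim q\,\m(i|z)$. By (\ref{def}) and (\ref{cons}), for
every $\beta$,
\[2^{\I(U:\beta)}=\sum_i\bigl(\m[\sigma_e](i)+\Delta(i)\bigr)w_\beta(i)
\lesssim\frac1{\m(\sigma_e)}+\frac q{\m(z)}
\lesssim2^{2e}+\frac{2^n}e\lesssim\frac{2^n}e.\]
This proves (b). \qed

\section{Passwords.}

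The Independence Postulate of \cite{L84,L13} denies that a physically available
sequence can hold much information about a mathematically defined one. Levin
uses $\rho$ as a password: a completion would reveal too much of it, and so
cannot be obtained. Theorem~\ref{exact} and (\ref{mean}) describe all the
sequences that can serve in this way.

\begin{cor} If $\Phi(\beta)=\infty$, every member of every deep class has
infinite information about $\beta$. If $\Phi(\beta)<\infty$, every nonempty
$\Pi^0_1$ class has a member with finite information about $\beta$.\end{cor}

I close with three remarks on the scope of these results.
\begin{enumerate}
\item Up to a constant depending on the task, all deep tasks force the same
amount of information about each target. No task with a nonempty $\Pi^0_1$ set
of solutions forces more.

\item The lower bounds also hold for the larger mutual information of
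\cite{L84}. The upper bounds are proved only for the definition (\ref{def}),
the one used in (\ref{levin}).

\item For total extensions the least information is now known for every target.
For predicates that solve one length $n$ and may answer arbitrarily late, it is
known less precisely. For the target $\rho_{\sim n}$ it lies, up to $O(1)$,
between $n-\K(\K(n)|n)$ and $n$, and the lower end is attained in the cases
given by Theorem~\ref{late}. I have not determined it for each individual $n$.
\end{enumerate}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}\footnotesize

\bibitem[Andreev 17]{An} Mikhail Andreev. Busy beavers and Kolmogorov
complexity. arXiv:1703.05170, 2017.

\bibitem[Bauwens, Shen 14]{BS} Bruno Bauwens, Alexander Shen. Complexity of
complexity and strings with maximal plain and prefix Kolmogorov complexity.
{\em J. Symb. Logic} 79(2):620--632, 2014. arXiv:1202.6668.

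\bibitem[Bienvenu, Porter 16]{BP16} Laurent Bienvenu, Christopher P. Porter.
Deep $\Pi^0_1$ classes. {\em Bull. Symb. Logic} 22(2):249--286, 2016.
arXiv:1403.0450.

\bibitem[Bienvenu, Porter 24]{BP24} Laurent Bienvenu, Christopher P. Porter.
Bridging computational notions of depth. arXiv:2403.04045, 2024.

\bibitem[DHMN 05]{DHMN} Rod Downey, Denis R. Hirschfeldt, Joseph S. Miller,
Andr\'e Nies. Relativizing Chaitin's halting probability.
{\em J. Math. Logic} 5(2):167--192, 2005.

\bibitem[Epstein 19]{Ep} Samuel Epstein. The EL theorem. arXiv:1907.04776, 2019.

\bibitem[G\'acs 74]{Ga} Peter G\'acs. On the symmetry of algorithmic
information. {\em Soviet Math. Doklady} 15:1477--1480, 1974.

\bibitem[Jockusch, Soare 72]{JS} Carl G. Jockusch, Jr., Robert I. Soare.
$\Pi^0_1$ classes and degrees of theories.
{\em Trans. Am. Math. Soc.} 173:33--56, 1972.

\bibitem[Ku\v cera, Slaman 01]{KS} Anton\'\i n Ku\v cera, Theodore A. Slaman.
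Randomness and recursive enumerability.
{\em SIAM J. Comput.} 31:199--211, 2001.

\bibitem[Levin 74]{L74} Leonid A. Levin. Laws of information conservation
(non-growth) and aspects of the foundations of probability theory.
{\em Probl. Inf. Transm.} 10(3):206--210, 1974.

\bibitem[Levin 84]{L84} Leonid A. Levin. Randomness conservation inequalities.
{\em Inf. \& Control} 61(1):15--37, 1984.

\bibitem[Levin 13]{L13} Leonid A. Levin. Forbidden information.
{\em J. ACM} 60(2), 2013. Statements are quoted from the updated version,
arXiv:cs/0203029.

\bibitem[Stephan 06]{St} Frank Stephan. Martin-L\"of random and PA-complete
sets. {\em Lecture Notes in Logic} 27:342--348, 2006.

\bibitem[SUV 17]{SUV} Alexander Shen, Vladimir A. Uspensky, Nikolay
Vereshchagin. {\em Kolmogorov Complexity and Algorithmic Randomness.} AMS, 2017.

\bibitem[Vereshchagin 19]{Ve} Nikolay Vereshchagin. Proofs of conservation
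inequalities for Levin's notion of mutual information of 1974.
arXiv:1911.05447, 2019.

\end{thebibliography}
\end{document}
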